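\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\begin{titlepage}
\begin{center}
{\Large \bf Vacuum Stability in Warped Supersymmetric Unification
with Non-Unified Gaugino Masses}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 1.2cm

\begin{abstract}
We determine the vacuum of the warped supersymmetric $SU(5)$ model in which
the unified symmetry is broken on both branes. The model allows three
independent gaugino masses, but it contains a colored Wilson line,
$A_5^{\rm XY}$, that is undetermined at tree level. We calculate its one-loop
potential over the whole field space, to all orders in supersymmetry breaking.
For realistic gauge couplings, we show that an XY gaugino brane mass above
about one fifth of the AdS curvature makes the standard-model vacuum the
absolute minimum, whatever the three gaugino masses and their phases. Some such
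condition is necessary: a heavy wino or bino can produce a deeper,
color-breaking vacuum even when $A_5^{\rm XY}$ has a positive mass squared. At
leading order in the inverse volume of the extra dimension we obtain necessary
and sufficient conditions for absolute stability, which take the form of lower
bounds on the $A_5^{\rm XY}$ mass in terms of the gaugino masses. At the same
order we identify a larger parameter region in which the vacuum outlives the
universe for every gaugino spectrum.
\end{abstract}
\end{titlepage}

\section{Introduction}

Supersymmetric unification usually ties the gaugino masses to the gauge
couplings. In warped space~\cite{RS} this connection can be removed. The
prediction for the couplings follows there from a unified symmetry in the
bulk~\cite{Pomarol,GNS}, while the gaugino masses are generated on the TeV
brane, where that symmetry need not hold.

A model of this kind was constructed by Nomura, Tucker-Smith and
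Tweedie~\cite{NTT}. Its bulk $SU(5)$ is reduced to
$SU(3)_C\times SU(2)_L\times U(1)_Y$ (321) at both ends of the extra dimension,
and the gluino, wino and bino masses are unrelated. The model was extended to
$SO(10)$ in~\cite{SO10} and applied to the fine-tuning problem
in~\cite{CNT,NT}. Supersymmetry breaking on an infrared brane, possibly without
a unified symmetry there, also appears in recent constructions~\cite{recent}.

Breaking $SU(5)$ twice raises a dynamical question. The two branes each
preserve a 321 subgroup, and nothing at tree level requires the two subgroups
to coincide. Their relative orientation is the Wilson line of $A_5^{\rm XY}$,
whose quanta are called xyons. If it is nontrivial, color is broken. In the 4D
description this is a problem of vacuum alignment~\cite{align}. Gauge boson
loops favor alignment in vector-like theories~\cite{Witten}, but here they are
canceled by superpartner loops, and the outcome depends on how supersymmetry is
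broken. The gaugino masses can therefore be chosen freely only if the vacuum
remains aligned.

The xyon mass was estimated in~\cite{NTT} and calculated in the 5D theory
in~\cite{NT}, the work closest to ours. We claim no novelty for its size or for
its dependence on the masses of the other XY states. The mass, however, probes
only the neighborhood of the aligned point. Global minima of Wilson line
potentials~\cite{Hosotani} have been studied in flat space, for $SU(5)$ with
Scherk-Schwarz breaking~\cite{HHHK} and for general orbifolds without
supersymmetry~\cite{Cacciapaglia}. The methods for warped space were developed
in~\cite{CNP,OW,Falkowski} and applied to a supersymmetric electroweak model
in~\cite{HH}. To our knowledge, the vacuum has not been determined for the
model of~\cite{NTT}, where the gauge couplings are non-universal on one brane
and the gaugino masses on the other.

In this paper we solve this problem at one loop. We first give a condition on
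the XY sector alone, Eq.~(\ref{eq:local}), that makes the aligned point a local
minimum for arbitrary gaugino masses, phases and gauge couplings. We then show
that local stability is not the whole story. A heavy wino or bino lowers the
energy of configurations in which the electroweak generators of the TeV brane
overlap with the color generators of the Planck brane. Our main result is that
the single condition of Eq.~(\ref{eq:global}) excludes this for every gaugino
spectrum. Neither of these conditions relies on an expansion of the one-loop
potential. Expanding to leading order in the inverse volume, we go on to find
the complete region of absolute stability and a lower bound on the lifetime of
the metastable vacua.

The paper is arranged as follows. Section~\ref{sec:model} specifies the model.
The potential is derived in section~\ref{sec:potential} and its minima are
studied in section~\ref{sec:stability}. Consequences for the spectrum and for
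the lifetime of the vacuum are given in section~\ref{sec:pheno}, and we
conclude in section~\ref{sec:concl}.

\section{Model}
\label{sec:model}

We use the model of Ref.~\cite{NTT}. The metric is
\begin{equation}
 ds^2=e^{-2ky}\eta_{\mu\nu}dx^\mu dx^\nu+dy^2,\qquad 0\le y\le\pi R,
\end{equation}
with $R$ held fixed, and $k'=ke^{-\pi kR}\ll k$ sets the Kaluza-Klein (KK)
scale. The bulk $SU(5)$ gauge multiplet consists of a vector superfield
$V(A_\mu,\lambda)$ and a chiral superfield $\Sigma(\sigma+iA_5,\lambda')$. On
both branes the even fields are $V^{321}$ and $\Sigma^{\rm XY}$. We write
$P_1,P_2,P_3$ and $P_X$ for the projectors of the adjoint representation onto
the $U(1)_Y$, $SU(2)_L$, $SU(3)_C$ and XY generators. Unless stated otherwise,
the index $a$ runs over $1,2,3$.

The 4D gauge couplings are related to the bulk coupling $g_B$ and the
Planck-brane couplings $\tilde g_{0,a}$, renormalized at $k'$, by
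\begin{equation}
 \frac1{g_a^2}=\epsilon\,\pi kR+\frac1{\tilde g_{0,a}^2},\qquad
 \epsilon\equiv\frac1{g_B^2k}.
\end{equation}
Thus $\epsilon$ is of the order of the inverse volume $1/\pi kR$. In the 4D
picture, $8\pi^2\epsilon\simeq5$ is the contribution of the strong sector to
the beta functions~\cite{NT}. For numerical statements we take the values
\begin{equation}
 (g_1^2,g_2^2,g_3^2)=(0.23,\,0.40,\,0.90),\qquad \epsilon=0.063,
\label{eq:bench}
\end{equation}
appropriate to a scale of about $10$~TeV. As in~\cite{NTT}, gauge kinetic terms
on the TeV brane are neglected.

Matter resides on the Planck brane and does not feel the Wilson line at one
loop. We take the Higgs doublets to be localized there too, which is one of the
two cases discussed in~\cite{NTT}. For bulk Higgs multiplets with $c_H>1/2$,
the contribution we omit is suppressed by $(k'/k)^{2c_H-1}$.

Supersymmetry breaking on the TeV brane generates brane masses $M_{\lambda,a}$
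for the 321 gauginos, $M_{\lambda,X}$ for $\lambda'^{\rm XY}$, and
$M_{\sigma,X}^2$ for $\sigma^{\rm XY}$. We use the normalizations
of~\cite{NTT} and define
\begin{equation}
 t_a=g_B^2M_{\lambda,a},\qquad t_X=g_B^2M_{\lambda,X},\qquad
 s=\frac{g_B^2M_{\sigma,X}^2}{k}.
\end{equation}
The $t$'s are complex. When these parameters are small, the lightest
$\lambda^{321}_a$, $\lambda'^{\rm XY}$ and $\sigma^{\rm XY}$ have masses
\begin{equation}
 M_a=\epsilon g_a^2|t_a|k',\qquad m_X=2|t_X|k',\qquad m_\sigma^2=2sk'^2 .
\label{eq:weak}
\end{equation}
A realistic model needs $t_X\ne0$ and $s>0$. We assume that the tree-level mass
of $\sigma^{\rm XY}$ dominates its loop correction. We can then set
$\sigma^{\rm XY}=0$, since a one-loop tadpole affects the energy only at
two-loop order.

The KK spectrum is conveniently described by a pair of functions of
$z=e^{ky}/k$,
\begin{equation}
 f=z\,[J_1(mz)c_J+Y_1(mz)c_Y],\qquad
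 \tilde f=\frac{\partial_zf}{m}=z\,[J_0(mz)c_J+Y_0(mz)c_Y],
\end{equation}
where $c_J$ and $c_Y$ are vectors in the adjoint. Up to fixed powers of the
warp factor, $f$ and $\tilde f$ are the profiles of the components of $V$ and
$\Sigma$ in a mode of mass $m$. The boundary conditions are
\begin{align}
 &P_Xf=0,\qquad P_a\Bigl(\tilde f+\frac{g_B^2m}{\tilde g_{0,a}^2}f\Bigr)=0
 &&(y=0),\label{eq:bcUV}\\
 &P_b(\tilde f+T_bf)=0,\qquad b=1,2,3,X &&(y=\pi R).\label{eq:bcIR}
\end{align}
The first line is common to all spins, because the Planck brane is
supersymmetric. In the second,
\begin{equation}
 (T_a,T_X)=\begin{cases}
 (0,\ \infty)&\text{vectors},\\
 (0,\ -m/sk')&\text{scalars},\\
 (t_a,\ -1/t_X)&\text{gauginos}.
 \end{cases}
\label{eq:T}
\end{equation}
Eliminating $c_J$ and $c_Y$ gives back the five eigenvalue equations for the
gauge sector in~\cite{NTT}.

A Majorana mass relates a gaugino profile to its complex conjugate. For
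gauginos we therefore treat $(f,f^*)$ as a doublet, and read an entry $t$ of
Eq.~(\ref{eq:T}) as the Hermitian matrix
$\left(\begin{smallmatrix}0&t^*\\ t&0\end{smallmatrix}\right)$. Only the phases
$\phi_a=\arg(t_at_X)$ are invariant under $U(1)_R$. Equation~(\ref{eq:T}) fixes
our convention for them, and none of our bounds depends on it.

\section{Effective Potential}
\label{sec:potential}

We now turn on a Wilson line $\Omega=\exp(i\pi^AT^A)$, where the $T^A$ are the
XY generators with ${\rm tr}\,T^AT^B=\delta^{AB}/2$. The zero mode
$A_z^A=2k'^2z\,\pi^A$ has the kinetic term
$\frac12f_\varphi^2(\partial\pi^A)^2$ with
\begin{equation}
 f_\varphi^2=2\epsilon k'^2 .
\end{equation}
By 321 transformations, $\Omega$ can be brought to a rotation by $\theta_1$ in
the $(1,4)$ plane and by $\theta_2$ in the $(2,5)$ plane, with
$0\le\theta_i\le\pi/2$. Then $\pi^A\pi^A=4(\theta_1^2+\theta_2^2)$. The field
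space is the unit square in the variables $x_i=\sin^2\theta_i$, and color is
unbroken only at its origin.

We remove $A_5$ by a gauge transformation equal to the identity on the TeV
brane. This leaves Eq.~(\ref{eq:bcIR}) unchanged and replaces the projectors in
Eq.~(\ref{eq:bcUV}) by rotated ones, $P_b^\Omega$. We then use the standard
result~\cite{OW,Falkowski} that a tower whose masses squared are the zeros of
$F(m^2)$ contributes
\begin{equation}
 \pm\frac{n}{2}\int\!\frac{d^4p}{(2\pi)^4}\ln F(-p^2)
\end{equation}
to the potential, where $n$ counts the degrees of freedom per level and the
lower sign is for fermions.

To find $F$, set $m=ip$ and write
$f=z[K_1(pz)c+I_1(pz)c']$, so that $\tilde f=iz[K_0(pz)c-I_0(pz)c']$. Define
\begin{equation}
 q=\frac p{k'},\qquad u=\frac{I_1(q)}{I_0(q)},\qquad
 w=\frac1{q\,I_0(q)I_1(q)} .
\end{equation}
Using $I_0K_1+I_1K_0=1/q$, the TeV-brane condition becomes
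\begin{equation}
 c'=\Bigl(\frac{K_0(q)}{I_0(q)}-w\,\omega\Bigr)c,\qquad
 \omega=\sum_{b=1,2,3,X}\omega_bP_b,\qquad
 \omega_b=\frac{iuT_b}{1+iuT_b}.
\end{equation}
On the Planck brane $f=c/p$ and
$\tilde f=(i/k)[(\ln(2k/p)-\gamma_E)c-c']$, up to corrections of order
$(k'/k)^2$. The remaining conditions are then
\begin{equation}
 P_X^\Omega c=0,\qquad P_a^\Omega(1+\delta_a\omega)c=0,\qquad
 \delta_a\equiv\epsilon\,\hat g_a^2\,w,
\label{eq:reduced}
\end{equation}
where
\begin{equation}
 \frac1{\hat g_a^2(q)}=\frac1{g_a^2}+\epsilon\,\ell(q),\qquad
 \ell(q)=\ln\frac2q-\gamma_E-\frac{K_0(q)}{I_0(q)} .
\end{equation}
Here $\hat g_a$ is the running coupling seen on the Planck brane. The function
$\ell$ vanishes at $q=0$ and decreases, since $q\ell'=I_0^{-2}-1$.\footnote{At
large $q$, $w\simeq2\pi e^{-2q}$, so our integrals converge long before
$\hat g_a$ becomes large. They may be understood to end at $q=10$, where
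$\ell=-2.2$. The omitted part of $\int dq\,q^3w$ is below $10^{-5}$.}

Up to factors independent of $\Omega$, the determinant of
Eq.~(\ref{eq:reduced}) is $\det(1+\Delta\omega)$ with
$\Delta=\sum_a\delta_aP_a^\Omega$. Introducing the notation
$\langle h\rangle=\int dq\,q^3h(q)$, we obtain
\begin{equation}
 V(\Omega)=\frac{k'^4}{16\pi^2}\Bigl\langle
 3\ln\det(1+\Delta P_X)+\ln\det(1+\omega_\sigma\Delta P_X)
 -2\ln|\det(1+\Delta\omega)|\Bigr\rangle .
\label{eq:V}
\end{equation}
The three terms come from vectors, scalars and gauginos, and
$\omega_\sigma=qu/(qu+s)$. From now on $\omega$ denotes the $48\times48$
gaugino matrix. Its blocks are
\begin{equation}
 \omega_b=\alpha_b+i\sqrt{\alpha_b(1-\alpha_b)}\,\hat T_b,\qquad
 \alpha_a=\sin^2\beta_a,\quad \alpha_X=\cos^2\beta_X,
\end{equation}
where $\tan\beta_a=|t_a|u$, $\tan\beta_X=|t_X|/u$, and $\hat T_b$ is $T_b$
normalized to unit square. They obey
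\begin{equation}
 \omega_b+\omega_b^\dagger=2\alpha_b,\qquad
 \omega_b^\dagger\omega_b=\alpha_b,\qquad
 \tfrac12{\rm tr}\,\hat T_a\hat T_X=-\cos\phi_a .
\label{eq:omega}
\end{equation}
In the supersymmetric limit $\omega_\sigma=1$ and $\omega=P_X$ on each doublet
component. The potential then vanishes for all $\Omega$, as it must.

The group theory we need is contained in the overlaps
$W_{ab}={\rm Tr}\,P_a^\Omega P_b$. Let $\Pi_2$ and $\Pi_3$ project the
fundamental representation onto the doublet and the triplet. For $N=2,3$,
$P_N$ maps a matrix $Y$ to $\Pi_NY\Pi_N-\Pi_N{\rm tr}(\Pi_NY)/N$, while $P_1$
projects onto $\Pi_2-2/5$. Put $S=x_1+x_2$ and $S'=x_1^2+x_2^2$. The traces
$\tau_{NM}={\rm tr}\,\Pi_N^\Omega\Pi_M$ and
$\tau'_{NM}={\rm tr}(\Pi_N^\Omega\Pi_M)^2$ equal $N-S$ and $N-2S+S'$ for
$N=M$, and $S$ and $S'$ otherwise. It follows that
\begin{equation}
\begin{gathered}
 W_{NM}=\Bigl(1+\frac1{NM}\Bigr)\tau_{NM}^2
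 -\Bigl(\frac1N+\frac1M\Bigr)\tau'_{NM},\\
 W_{1M}=W_{M1}=\frac56\Bigl(\tau'_{2M}-\frac{\tau_{2M}^2}M\Bigr),\qquad
 W_{11}=\Bigl(1-\frac56S\Bigr)^2,
\end{gathered}
\end{equation}
and $W_{aX}=W_{Xa}$ follows from completeness. All the off-diagonal overlaps
are combinations of the three polynomials
\begin{equation}
 p_0=x_1(1-x_1)+x_2(1-x_2),\qquad p_1=(x_1-x_2)^2,\qquad p_2=x_1x_2,
\end{equation}
with the coefficients listed in Table~\ref{table:W}.

\begin{table}[t]
\begin{center}
\begin{tabular}{|c|ccc|ccc|}
\hline
 &$W_{3X}$&$W_{2X}$&$W_{1X}$&$W_{23}$&$W_{13}$&$W_{12}$\\ \hline
 $p_0$&$16/3$&$3$&$5/3$&$0$&$0$&$0$\\
 $p_1$&$4$&$2$&$0$&$1/3$&$5/9$&$5/12$\\
 $p_2$&$4$&$0$&$0$&$3$&$5/9$&$0$\\ \hline
\end{tabular}
\end{center}
\caption{The coefficients of $p_0$, $p_1$ and $p_2$ in the overlaps.}
\label{table:W}
\end{table}

The $p_i$ are non-negative on the square and vanish together only at the
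origin. In a combination $\sum_iv_ip_i$, the coefficient $v_0$ is the slope at
the origin, $v_1$ is the value at $(x_1,x_2)=(1,0)$, and $v_2$ is the value at
$(1,1)$. Such a combination is therefore non-negative everywhere if and only if
all three coefficients are. At the two corners the unbroken groups are
$SU(2)\times U(1)^3$ and $SU(2)^2\times U(1)^2$, respectively.

The xyon mass follows by expanding about the origin, where
$V(\Omega)-V(1)\simeq2f_\varphi^2m_\varphi^2S$. The commutator of a 321
generator with an XY generator lies in XY, so the matrix in
Eq.~(\ref{eq:reduced}), restricted to the gauged generators, changes only at
order $\theta^2$. First-order perturbation of its determinant is then
sufficient. To this order $W_{aX}=4C_aS$ with
$(C_1,C_2,C_3)=(5/12,3/4,4/3)$, $W_{aa}$ decreases by the same amount, and the
overlaps between different 321 factors vanish. Each gauge factor thus adds
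\begin{equation}
 4C_aS\,\delta_a\Bigl\{3+\omega_\sigma
 -2\,{\rm Re\,tr}\bigl[(\omega_X-\omega_a)(1+\delta_a\omega_a)^{-1}\bigr]\Bigr\}
\end{equation}
to the integrand of Eq.~(\ref{eq:V}). Evaluating the trace with
Eq.~(\ref{eq:omega}) gives
\begin{equation}
 m_\varphi^2=\frac{k'^2}{16\pi^2}\sum_aC_a\Bigl\langle\hat g_a^2\,w
 \Bigl(\frac{4N_a}{D_a}-\frac s{s+qu}\Bigr)\Bigr\rangle,
\label{eq:mass}
\end{equation}
where
\begin{align}
 D_a&=\cos^2\beta_a+(1+\delta_a)^2\sin^2\beta_a,\\
 N_a&=\sin^2\beta_X+\bigl[(1+\delta_a)^2+\delta_a\sin^2\beta_X\bigr]\sin^2\beta_a
 +\frac{\delta_a}4\sin2\beta_a\sin2\beta_X\cos\phi_a .
\end{align}

For weak supersymmetry breaking, the range $q\ll1$, where $u\simeq q/2$ and
$w\simeq2/q^2$, produces the logarithm
\begin{equation}
 m_\varphi^2\supset\sum_a\frac{g_a^2C_a}{8\pi^2}
 \bigl(4m_X^2+4M_a^2+4M_am_X\cos\phi_a-m_\sigma^2\bigr)\ln\frac{k'}{m},
\label{eq:log}
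\end{equation}
with $m$ the common scale of the masses in Eq.~(\ref{eq:weak}). The first term
has the form estimated in~\cite{NTT}. The last shows that a sufficiently heavy
$\sigma^{\rm XY}$ makes the xyon tachyonic.

\section{Vacuum Stability}
\label{sec:stability}

We begin with local stability. {\it For all values and phases of the three
gaugino masses, and for all gauge couplings, $m_\varphi^2$ is positive if}
\begin{equation}
 s\le6|t_X|^2\qquad\text{or}\qquad|t_X|^2\ge\frac12 .
\label{eq:local}
\end{equation}
To see this, use $\cos\phi_a\ge-1$ and complete a square:
\begin{align}
 N_a-\tfrac34D_a\sin^2\beta_X\ \ge\ &
 \bigl(\tfrac12\sin\beta_X\cos\beta_a-\delta_a\sin\beta_a\cos\beta_X\bigr)^2
 +(1+2\delta_a)\sin^2\beta_a\cos^2\beta_X\nonumber\\
 &+\bigl[1+\delta_a+\tfrac14(1+\delta_a)^2\bigr]\sin^2\beta_a\sin^2\beta_X
 \ \ge\ 0 .
\end{align}
The bracket in Eq.~(\ref{eq:mass}) is therefore at least
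\begin{equation}
 \frac{3|t_X|^2}{|t_X|^2+u^2}-\frac s{s+qu}.
\label{eq:bracket}
\end{equation}
If $|t_X|^2\ge1/2$, the first term exceeds one because $u<1$. If
$s\le6|t_X|^2$, we use $u<q/2$, which follows from $I_0-I_2=2I_1/q$, to get
$s/(s+qu)<3|t_X|^2/(3|t_X|^2+u^2)$. In either case Eq.~(\ref{eq:bracket}) is
positive at every momentum.

For weak breaking the first condition reads $m_\sigma^2\le3m_X^2$. Its constant
cannot be raised in the one-loop formula. Indeed, for $M_a=m_X/2$ and
$\phi_a=\pi$ the bracket in Eq.~(\ref{eq:log}) equals $3m_X^2-m_\sigma^2$, and
the logarithm dominates as $m/k'\to0$.

A positive xyon mass squared does not make the origin the true vacuum.
Consider the limit in which only $t_2$ is nonzero, where Eq.~(\ref{eq:mass}) is
positive. At $x_1=x_2=1$ the $SU(2)$ of the TeV brane lies inside the $SU(3)$
of the Planck brane. The matrix $\Delta$ then commutes with $P_2$ and $P_X$,
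and equals $\delta_3$ on the range of $P_2$. The XY contributions cancel,
leaving
\begin{equation}
 V\big|_{x_1=x_2=1}-V(1)=-\frac{3k'^4}{8\pi^2}\Bigl\langle
 \ln\frac{1+\kappa_3\alpha_2}{1+\kappa_2\alpha_2}\Bigr\rangle,\qquad
 \kappa_a\equiv2\delta_a+\delta_a^2 .
\label{eq:example}
\end{equation}
This is negative because $g_3>g_2$. By continuity it stays negative when the
other parameters are small but nonzero, including values that satisfy
Eq.~(\ref{eq:local}).

The effect has a simple interpretation in 4D. Coupling a gaugino to the
supersymmetry breaking of the strong sector lowers the energy by an amount that
grows with its gauge coupling. The strong sector therefore tends to turn the
generators along which supersymmetry is most strongly broken toward color. The
effect requires both the couplings and the gaugino masses to be non-universal.

To control it, we bound Eq.~(\ref{eq:V}) from below by an expression linear in
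the overlaps. For the bosons, let $|j\rangle$ be an eigenbasis of
$P_X\Delta P_X$ in the XY subspace. For any $r\ge0$, concavity of the logarithm
gives
\begin{equation}
 \ln\det(1+r\Delta P_X)=\sum_j\ln\langle j|1+r\Delta|j\rangle
 \ge{\rm Tr}\,P_X\ln(1+r\Delta)=\sum_aW_{aX}\ln(1+r\delta_a).
\label{eq:boson}
\end{equation}
For the gauginos, write $2\ln|\det(1+\Delta\omega)|=\ln\det{\cal G}$ with
\begin{equation}
 {\cal G}=1+\omega^\dagger\Delta+\Delta\omega+\omega^\dagger\Delta^2\omega .
\end{equation}
This non-negative matrix is linear in the rotated projectors, because
$\Delta^2=\sum_a\delta_a^2P_a^\Omega$. At the origin it equals
${\cal G}_0=\sum_b(1+\kappa_b\alpha_b)P_b$, where $b$ includes $X$ and
$\kappa_X\equiv0$. Applying $\ln x\le x-1$ to the eigenvalues of
${\cal G}_0^{-1}{\cal G}$ and using Eq.~(\ref{eq:omega}), we find
\begin{equation}
 \ln\frac{\det{\cal G}}{\det{\cal G}_0}\le{\rm Tr}({\cal G}_0^{-1}{\cal G}-1)
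 =2\!\!\sum_{a,b=1,2,3,X}\!\!W_{ab}(\kappa_a-\kappa_b)h_b,\qquad
 h_b\equiv\frac{\alpha_b}{1+\kappa_b\alpha_b}.
\label{eq:fermion}
\end{equation}
The phases have dropped out. Both inequalities are equalities at the origin,
and together they give
\begin{equation}
 \frac{16\pi^2}{k'^4}\bigl[V(\Omega)-V(1)\bigr]\ \ge\
 \sum_aW_{aX}\langle A_a\rangle+\sum_{a<b\le3}W_{ab}\langle B_{ab}\rangle
 \ \equiv\ \sum_{i=0}^2L_i\,p_i,
\label{eq:bound}
\end{equation}
where
\begin{align}
 A_a&=3\ln(1+\delta_a)+\ln(1+\omega_\sigma\delta_a)+2\kappa_a(h_a-\alpha_X),\\
 B_{ab}&=2(\kappa_a-\kappa_b)(h_a-h_b).
\end{align}
The three numbers $L_i$ are read from the rows of Table~\ref{table:W}. If they
are all positive, the origin is the unique absolute minimum.

We can now establish our main result. Suppose that over the range of
integration
\begin{equation}
 0.05\le\epsilon\hat g_3^2\le0.07,\qquad
 \tfrac25\hat g_3^2\le\hat g_2^2\le\hat g_3^2,\qquad
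 \tfrac15\hat g_3^2\le\hat g_1^2\le\hat g_2^2 .
\label{eq:range}
\end{equation}
The couplings of Eq.~(\ref{eq:bench}) satisfy this, since $-2.2\le\ell\le0$.
{\it Then the standard-model vacuum is the unique absolute minimum of
Eq.~(\ref{eq:V}), for all complex $t_1,t_2,t_3$ and all $s\ge0$, provided that}
\begin{equation}
 |t_X|\ge3,\qquad\text{that is,}\qquad
 |M_{\lambda,X}|\ge3\epsilon k\simeq0.2\,k .
\label{eq:global}
\end{equation}

To prove it we first bound the $B_{ab}$. We have
$0\le h_a\le(1+\delta_a)^{-2}$, and for $\delta\ge0$
\begin{equation}
 \frac{(1+\delta)^2}{(1+2\delta/5)^2}-1\le\frac65\,\delta,\qquad
 \frac{(1+\delta)^2}{(1+\delta/5)^2}-1\le\frac95\,\delta .
\end{equation}
After denominators are cleared, the first holds term by term and the second
reduces to $(1-3\delta/5)^2\ge0$. With Eq.~(\ref{eq:range}) these imply
\begin{equation}
 B_{23}\ge-2.4\,\delta_3,\qquad B_{13}\ge-3.6\,\delta_3,\qquad
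 B_{12}\ge-3.6\,\delta_3 .
\end{equation}
In $A_a$ we drop the non-negative terms containing $\omega_\sigma$ and $h_a$.
Using $\alpha_X\le u^2/9$ and
$\ln(1+\delta)\ge\delta-\delta^2/(2+\delta)$, we get
\begin{equation}
 \langle A_a\rangle\ge\Bigl\langle\delta_a\Bigl(3-\frac49u^2\Bigr)\Bigr\rangle
 -{\cal R},\qquad
 {\cal R}=\Bigl\langle\frac{3\delta_3^2}{2+\delta_3}
 +\frac29\delta_3^2u^2\Bigr\rangle .
\end{equation}
Set $\eta=0.07$. The bounds $I_0\ge1+q^2/4$ and $I_1\ge q/2$ give
$\delta_3\le2\eta/[q^2(1+q^2/4)]$ and $\delta_3u\le\eta/[q(1+q^2/4)^2]$, so
\begin{equation}
 {\cal R}\le\int_0^\infty\!\frac{3\eta^2\,dq^2}{(1+q^2/4)(q^2+\eta)}
 +\frac{4\eta^2}{27}
 =\frac{3\eta^2\ln(4/\eta)}{1-\eta/4}+\frac{4\eta^2}{27}<0.062 .
\end{equation}
Two pure numbers remain. A trapezoidal sum over tabulated Bessel functions,
with the usual endpoint correction, gives
\begin{equation}
 j_0\equiv\langle w\rangle=\int_0^\infty\!\frac{q^2dq}{I_0I_1}\simeq3.33,\qquad
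 j_2\equiv\langle wu^2\rangle=\int_0^\infty\!\frac{q\,dq}{I_0^2}\simeq1.26,
\end{equation}
where the second was integrated by parts. Here we need only $j_0>3$ and
$j_2<1.4$. Since $\delta_a\ge0.01\,w$, each $\langle A_a\rangle$ exceeds
$0.083-0.062>0$, and hence $L_0>0$. Table~\ref{table:W} then gives
$L_1\ge4\langle A_3\rangle-4.3\langle\delta_3\rangle$ and
$L_2\ge4\langle A_3\rangle-9.2\langle\delta_3\rangle$. Both are at least
\begin{equation}
 \Bigl\langle\delta_3\Bigl(2.8-\frac{16}9u^2\Bigr)\Bigr\rangle-4{\cal R}
 \ \ge\ 0.05\Bigl(2.8\,j_0-\frac{16}9j_2\Bigr)-4{\cal R}\ >\ 0.29-0.25\ >\ 0,
\end{equation}
which completes the proof. The required mass is a natural one. For comparison,
the gaugino brane masses considered in~\cite{NS} range from $0.01\,k$ to
$10\,k$.

Equation~(\ref{eq:global}) is only sufficient. The precise boundary of the
stable region can be found at leading order in $\epsilon$, with $g_a$, $t_a$,
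$t_X$ and $s$ fixed. Replacing each $\ln\det$ in Eq.~(\ref{eq:V}) by a trace
gives
\begin{equation}
 V(\Omega)-V(1)=\frac{\epsilon k'^4}{16\pi^2}\,(v_0p_0+v_1p_1+v_2p_2),
\label{eq:LO}
\end{equation}
with
\begin{align}
 v_0&=4\sum_aC_ag_a^2(e_X+e_a)=64\pi^2m_\varphi^2/k'^2,\label{eq:v0}\\
 v_1&=4g_3^2(e_X+e_3)+2g_2^2(e_X+e_2)
 +\tfrac13E_{23}+\tfrac59E_{13}+\tfrac5{12}E_{12},\\
 v_2&=4g_3^2(e_X+e_3)+3E_{23}+\tfrac59E_{13}.
\end{align}
Here $E_{ab}=(g_a^2-g_b^2)(e_a-e_b)$, and
\begin{equation}
 e_a=\Bigl\langle\frac{4w\,|t_a|^2u^2}{1+|t_a|^2u^2}\Bigr\rangle,\qquad
 e_X=\Bigl\langle\frac{4w\,|t_X|^2}{|t_X|^2+u^2}-\frac{w\,s}{s+qu}\Bigr\rangle .
\end{equation}
As $|t_a|$ grows, $e_a$ increases from $0$ to $4j_0$. In the 4D picture, $e_X$
and $-e_a$ are moments of the combination of spin-$1$, spin-$\frac12$ and
spin-$0$ current correlators that appears in general gauge
mediation~\cite{MSS}.

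{\it For sufficiently small $\epsilon$, the standard-model vacuum is the
absolute minimum if $v_0$, $v_1$ and $v_2$ are all positive, and it is not if
any of them is negative.} For the first half, note that $A_a/\epsilon$ and
$B_{ab}/\epsilon$ are bounded by multiples of $w+w^2u^2$, which is integrable
with weight $q^3$. Dominated convergence gives $L_i/\epsilon\to v_i$, and
Eq.~(\ref{eq:bound}) applies. For the second half, each logarithm in
Eq.~(\ref{eq:V}) lies between $0$ and $24\max_a\delta_a$, because $\omega$ has
non-negative Hermitian part and norm at most one. Hence $V/\epsilon$ converges
to the form in Eq.~(\ref{eq:LO}) at every point, and this form is negative
somewhere if one of the $v_i$ is.

\section{Phenomenology}
\label{sec:pheno}

In this section we work at leading order in $\epsilon$ and use the couplings of
Eq.~(\ref{eq:bench}). The expansion parameter is $\epsilon g_3^2\simeq0.06$,
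which can be accompanied by logarithms, so the numerical coefficients below are
approximate. The energies of the two competing configurations are
\begin{equation}
\begin{aligned}
 v_1&=4.40\,e_X+4.14\,e_3+0.70\,e_2-0.44\,e_1,\\
 v_2&=3.60\,e_X+5.47\,e_3-1.50\,e_2-0.37\,e_1 .
\end{aligned}
\label{eq:vnum}
\end{equation}
The least favorable spectrum has $e_3=0$ and $e_1=e_2=4j_0$, so the threshold
for absolute stability with arbitrary gaugino masses is $e_X=2.08\,j_0$.
Convexity in $u^2$ gives $e_X/j_0\ge4|t_X|^2/(|t_X|^2+j_2/j_0)-1$. At this
order, therefore, Eq.~(\ref{eq:global}) can be relaxed to $|t_X|\ge1.2$.

For smaller $|t_X|$, stability restricts the spectrum. The XY parameters enter
only through $e_X$, which Eq.~(\ref{eq:v0}) allows us to exchange for the xyon
mass. The three conditions become
\begin{equation}
 \frac{16\pi^2m_\varphi^2}{k'^2}>\max\left\{\begin{array}{l}
 0,\\
 0.26\,(e_1-e_3)+0.045\,(e_2-e_3),\\
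 0.26\,(e_1-e_3)+0.96\,(e_2-e_3)
 \end{array}\right\}.
\label{eq:xyonbound}
\end{equation}
If $|t_3|\ge|t_1|,|t_2|$, and in particular for unified gaugino masses, a
positive $m_\varphi^2$ is enough. The new constraints concern the opposite
ordering. This is the ordering needed for a squark or the gluino to be the
next-to-lightest superparticle~\cite{NTT}. It is also the one selected by the
naturalness argument of~\cite{NT}, which favors
$0.2\lesssim|t_3/t_1|\lesssim0.8$.

For $|t_a|\ll1$ we have $e_a\simeq4j_2|t_a|^2$, and Eq.~(\ref{eq:weak}) gives
$k'^2e_a/16\pi^2=j_2M_a^2/(4\pi^2\epsilon^2g_a^4)$. The KK scale then drops out
of Eq.~(\ref{eq:xyonbound}), leaving
\begin{equation}
 m_\varphi^2>39M_1^2+2M_2^2-3M_3^2,\qquad
 m_\varphi^2>40M_1^2+49M_2^2-12M_3^2,
\label{eq:massrel}
\end{equation}
where the $M_a$ are running masses at the KK scale. Unless the gluino is the
heaviest gaugino, absolute stability requires the xyon to be at least about six
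times heavier than every gaugino. For degenerate gauginos the factor is close
to nine. Since Eq.~(\ref{eq:massrel}) involves only the gauginos and the xyon,
which is expected to be the lightest exotic state, it could be tested without
reaching the KK modes.

A violation of these bounds with $m_\varphi^2>0$ would mean that our vacuum is
metastable. {\it At this order, however, Eq.~(\ref{eq:local}) ensures that
tunneling of the Wilson line is negligible on cosmological time scales, for
every gaugino spectrum.} We show this with a lower bound on the bounce
action~\cite{Coleman} of the type given in~\cite{ALP,ST}, adapted to a curved
field space.

Under Eq.~(\ref{eq:local}) the expression in Eq.~(\ref{eq:bracket}) is
positive, so $e_X>0$ and $v_0>0$. With $0\le e_a\le4j_0$,
Eq.~(\ref{eq:vnum}) gives $4v_1\ge-v_*$ and $v_2\ge-v_*$, where $v_*=25$. Since
$p_1+4p_2=S^2$, it follows that $\sum_iv_ip_i\ge-v_*S^2/4$. The geodesic
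distance $\rho$ from the origin satisfies
$\rho^2=4f_\varphi^2(\theta_1^2+\theta_2^2)\ge8\epsilon k'^2S$. Therefore
\begin{equation}
 V(\Omega)-V(1)\ge-\frac\xi4\rho^4,\qquad
 \xi=\frac{v_*}{1024\pi^2\epsilon}.
\end{equation}
Let ${\cal K}$ and ${\cal U}$ be the gradient and potential parts of the action
of a bounce. A gauge field term, if present, is non-negative and scale
invariant. Stationarity under dilatations gives ${\cal U}=-{\cal K}/2$, so the
action obeys $S_B\ge{\cal K}/2$. Because $\rho$ is a gauge-invariant distance,
$\int(\partial\rho)^2\le2{\cal K}$. The sharp Sobolev inequality in four
dimensions~\cite{Sobolev},
$\int\rho^4\le(3/32\pi^2)[\int(\partial\rho)^2]^2$, now yields
${\cal K}/2=-{\cal U}\le3\xi{\cal K}^2/32\pi^2$. We conclude that
\begin{equation}
 S_B\ge\frac{{\cal K}}2\ge\frac{8\pi^2}{3\xi}
 =\frac{8192\pi^4\epsilon}{3v_*}\simeq670 .
\end{equation}

For a decay rate per volume of order $k'^4e^{-S_B}$, survival until today
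requires $S_B\gtrsim4\ln(k'/H_0)$, which is about $430$ for $k'=100$~TeV. The
use of the 4D two-derivative action is self-consistent. The depth of the
potential is at most $0.01\,k'^4$, so $-{\cal U}\ge670$ requires a bubble of
radius greater than $10/k'$.

\section{Conclusions}
\label{sec:concl}

We have calculated the one-loop Wilson line potential of warped supersymmetric
$SU(5)$ broken on both branes, and have found when it preserves the
standard-model gauge group. Non-unified gaugino masses can favor a
color-breaking vacuum in a way that the sign of the xyon mass squared does not
reveal. An XY gaugino brane mass $|M_{\lambda,X}|\gtrsim0.2\,k$ removes this
possibility for all gaugino masses and phases. The weaker condition of
Eq.~(\ref{eq:local}) guarantees a local minimum. No fields have been added, so
the gauge coupling prediction and the suppression of proton decay are those
of~\cite{NTT}.

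These two conditions apply to the full one-loop potential. The necessary and
sufficient criterion, the mass inequalities and the lifetime bound hold at
leading order in $1/\pi kR$. All of our results concern the Wilson line at
fixed radius, with the Higgs fields localized toward the Planck brane. We have
not included higher loops or TeV-brane kinetic terms, nor examined the squark,
slepton and Higgs directions. The inequalities in
Eqs.~(\ref{eq:boson},~\ref{eq:fermion}) use no special property of $SU(5)$, and
it would be interesting to apply them to the $SO(10)$ model of~\cite{SO10}.

\end{document}
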